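\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Term}{\mathcal{X}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\cost}{cost}

\title{Hop-Constrained Steiner Trees in Metrics of Bounded Treewidth:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of finding a cheapest Steiner tree of depth at most $k$ in a metric on $n$ points. B\"ohm, Hoeksma, Megow, N\"olke and Simon proved that it can be solved exactly in time $n^{O(\omega k)}$ if the metric is induced by a graph of treewidth $\omega$. We give a short proof of their theorem. Each vertex chooses one point for every depth, subject to a single rule: no vertex is closer to the choice of a neighbor than to its own. This turns the problem into the minimization of a sum of vertex and edge terms, which the standard recurrence over a tree decomposition solves. The proof needs no tie-breaking and no case analysis over node types, and a table cell is indexed by half as many vertices as in the original algorithm.
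\end{abstract}

\noindent\textbf{Key words.} $k$-hop Steiner tree, treewidth, dynamic programming, local constraints

\smallskip
\noindent\textbf{AMS subject classifications.} 68Q25, 90C27, 05C12

\section{Introduction}\label{sec:intro}

The \emph{Steiner tree} problem asks for the cheapest way to connect a given set of terminals. A cheapest tree may contain paths with many edges, or \emph{hops}, and in a communication network every hop adds delay and a chance of failure. This motivates limiting the depth of the tree.

Formally, an instance consists of a metric space $(V,d)$ with $n\ge 2$ points and rational distances, terminals $\Term\subseteq V$, a root $r\in\Term$, and an integer $k\ge 1$. A \emph{$k$-hop Steiner tree} is a tree whose vertex set lies in $V$ and includes $\Term$, and in which every vertex is at most $k$ edges away from $r$. Any two points $u,v$ may be joined by an edge, at cost $d(u,v)$. The task is to find a $k$-hop Steiner tree of minimum total cost.

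A graph on $V$ with positive edge lengths \emph{induces} $(V,d)$ if $d$ is its shortest-path distance. The metric has \emph{treewidth at most $\omega$} if a graph of treewidth at most $\omega$ induces it. B\"ohm, Hoeksma, Megow, N\"olke and Simon~\cite{BHMNS} solve the problem on such metrics in time $n^{O(\omega k)}$. The obstacle is that the Steiner tree need not be a subgraph of the inducing graph, so arbitrarily many of its edges can jump over a small separator.

Their dynamic program runs over a nice tree decomposition. For each vertex of a bag and each depth it records two possible parents, one inside and one outside the part of the graph already processed. Since ``inside'' and ``outside'' change from bag to bag, these records must be updated by separate rules at join, forget and introduce nodes. The analysis maintains three invariants and proves two inequalities for each node type. We show that none of this bookkeeping is necessary.

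\subsection{Further Related Work}

Althaus et al.~\cite{Althaus} solve the spanning tree version exactly on hierarchically separated trees and deduce an $O(\log n)$-approximation for all metrics. Laue and Matijevi\'c~\cite{LM} give an approximation scheme in the Euclidean plane for constant $k$. Kantor and Peleg~\cite{KP} approach bounded-depth Steiner trees through hierarchical facility location, and our objective function is written level by level in the same spirit. For bounded treewidth, we know of no earlier proof besides that of~\cite{BHMNS}.

Dynamic programs for location problems with one level have a long history; see Cornu\'ejols, Nemhauser and Wolsey~\cite{CNW} for trees. For median clustering in bounded treewidth, the folklore algorithm also keeps inside and outside information; Chakrabarty, Conroy and Sarkar~\cite{CCS} describe and extend it. Two other approaches are closer to ours. Eube and R\"oglin~\cite{ER}, for connected clustering, label the vertices of a bag by their centers and track connectivity with a partition. Borradaile and Le~\cite{BL} and Katsikarelis, Lampis and Paschos~\cite{KLP}, for distance domination, label vertices by their distance to a center and track which labels are already justified by a neighbor with a smaller label. The descent in Lemma~\ref{lem:stable} is the usual argument for such distance labels. In our setting the justifying neighbor exists automatically and need not be tracked.

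\subsection{Our Results}

We give a new proof of the main theorem of~\cite{BHMNS}, for all $k$ and $\omega$ and arbitrary edge lengths. It is stated below as Theorem~\ref{thm:main}. From~\cite{BHMNS} we keep the idea of describing a tree by nearest vertices, depth by depth. However, we let a vertex $v$ store just one point $p_i(v)$ for depth $i$, meant to be a nearest vertex of depth at most $i$ in the \emph{entire} Steiner tree. This meaning does not depend on any bag, so there is nothing to update.

What has to be ensured is that the stored points can be trusted: if $v$ pays for a connection to $p_i(v)$, then the tree must have a vertex of depth at most $i$ within that distance. Lemma~\ref{lem:stable} shows that it suffices to require
\[
d(u,p_i(u))\le d(u,p_i(v))\qquad\text{for all adjacent } u,v .
\]
Once every constraint sits on an edge, the generic recurrence of nonserial dynamic programming~\cite{BB} applies. We include its proof. The only result we use without proof is a classical algorithm for finding a tree decomposition.

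\section{Preliminaries}\label{sec:prelim}

Running times count additions and comparisons of distances as single steps. All numbers that occur are sums of at most $kn$ input distances, so counting bit operations adds only a polynomial factor.

As in~\cite{BHMNS}, we work with the minimal graph of the metric. Say that $z$ lies \emph{between} $u$ and $x$ if $d(u,z)+d(z,x)=d(u,x)$. Let $G=(V,E)$ be the graph in which two distinct points are adjacent if no third point lies between them. It can be computed in time $O(n^3)$. The words \emph{adjacent} and \emph{neighbor} always refer to $G$.

\begin{observation}\label{obs:graph}
The graph $G$ has the following properties.
\begin{enumerate}
\item[(a)] It is a subgraph of every graph that induces $(V,d)$.
\item[(b)] For distinct $u,x\in V$, some neighbor of $u$ lies between $u$ and $x$.
\end{enumerate}
\end{observation}

\begin{proof}
(a) If $\{u,v\}\in E$, then a shortest $u$-$v$ path in an inducing graph has no inner vertex, since that vertex would lie between $u$ and $v$.

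(b) Among the points other than $u$ that lie between $u$ and $x$, of which $x$ is one, let $v$ be closest to $u$. A third point between $u$ and $v$ would be closer to $u$ and, by the triangle inequality, would also lie between $u$ and $x$. Hence $\{u,v\}\in E$.
\end{proof}

\section{Metrics of Bounded Treewidth}\label{sec:main}

We recall the definition of treewidth and then state the theorem.

\begin{definition}\label{def:tw}
A \emph{tree decomposition} of a graph on $V$ is a tree $T$ with a \emph{bag} $S_b\subseteq V$ at each node $b$ such that
\begin{enumerate}
\item[(i)] every edge of the graph is contained in a bag, and
\item[(ii)] for every $v\in V$, the nodes $b$ with $v\in S_b$ form a nonempty subtree of $T$.
\end{enumerate}
Its \emph{width} is $\max_b|S_b|-1$. The \emph{treewidth} of the graph is the least possible width.
\end{definition}

\begin{theorem}[B\"ohm et al.~\cite{BHMNS}]\label{thm:main}
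In a metric of treewidth at most $\omega$, a minimum-cost $k$-hop Steiner tree can be computed in time $n^{O(\omega k)}$.
\end{theorem}

Given an $n$-vertex graph of treewidth at most $\omega$, the algorithm of Arnborg, Corneil and Proskurowski~\cite{ACP} finds, in time $n^{O(\omega)}$, a tree decomposition of width at most $\omega$ with at most $n$ nodes. If $\omega$ is not known, one tries $\omega=1,2,\dots$ in turn. By Observation~\ref{obs:graph}(a) this applies to $G$. We fix such a decomposition $T$ of $G$ and root it at any node $b_0$.

\subsection{Stable labelings}

\begin{definition}
A map $p\colon V\to V$ is \emph{stable} if
\begin{equation}\label{eq:stable}
d(u,p(u))\le d(u,p(v))\qquad\text{for every ordered pair $(u,v)$ of adjacent vertices.}
\end{equation}
We write $\Fix(p)=\{v\in V : p(v)=v\}$ for its set of fixed points.
\end{definition}

A map that sends each vertex to a nearest point of a nonempty set $L$ is stable, however ties are broken, and its set of fixed points is $L$. The following converse is the heart of the proof.

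\begin{lemma}\label{lem:stable}
If $p$ is stable, then for every $u\in V$ there is an $x\in\Fix(p)$ with $d(u,x)\le d(u,p(u))$.
\end{lemma}

\begin{proof}
We use induction on $d(u,p(u))$, which takes finitely many values. If $p(u)=u$, let $x=u$. Otherwise, by Observation~\ref{obs:graph}(b), a neighbor $v$ of $u$ lies between $u$ and $p(u)$. Stability for the pair $(v,u)$ gives
\[
d(u,p(u))=d(u,v)+d(v,p(u))\ge d(u,v)+d(v,p(v)).
\]
As $d(u,v)>0$, the induction hypothesis applies to $v$ and yields an $x\in\Fix(p)$ with $d(v,x)\le d(v,p(v))$. Thus $d(u,x)\le d(u,v)+d(v,x)\le d(u,p(u))$.
\end{proof}

We describe a Steiner tree by one such map per depth.

\begin{definition}
A \emph{labeling} is a tuple $P=(p_0,\dots,p_{k-1})$ of maps $V\to V$ in which $p_0$ is the constant map with value $r$. It is \emph{stable} if every $p_i$ is stable. Its \emph{levels} are $L_i=\Fix(p_i)$ for $0\le i<k$ and $L_k=\Term$, and its \emph{cost} is
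\begin{equation}\label{eq:cost}
\cost(P)=\sum_{i=1}^{k}\ \sum_{v\in L_i} d\bigl(v,p_{i-1}(v)\bigr).
\end{equation}
\end{definition}

Note that $L_0=\{r\}$. The levels are not required to be disjoint or nested.

\subsection{The dynamic program}

The \emph{label} of a vertex $v$ is the tuple $(p_0(v),\dots,p_{k-1}(v))$. A labeling is thus the same as a map from $V$ to the set $D=\{r\}\times V^{k-1}$.

For $v\in V$, let $c_v$ be the sum of $d(v,p_{i-1}(v))$ over all $i\ge1$ with $v\in L_i$. It is a function of the label of $v$, because $v$ and its label determine which levels contain $v$. For $e=\{u,v\}\in E$, let $c_e=0$ if every $p_i$ satisfies the inequality in~\eqref{eq:stable} for both $(u,v)$ and $(v,u)$, and let $c_e=\infty$ otherwise. It is a function of the labels of $u$ and $v$. By construction,
\begin{equation}\label{eq:local}
\sum_{v\in V}c_v+\sum_{e\in E}c_e=
\begin{cases}
\cost(P) & \text{if $P$ is stable,}\\
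\infty & \text{otherwise.}
\end{cases}
\end{equation}

Assign each term on the left to exactly one node of $T$ whose bag contains the corresponding vertex or edge. For a node $b$ and a map $\sigma\colon S_b\to D$, let $f_b(\sigma)$ be the sum of the terms assigned to $b$, evaluated with the labels $\sigma$. From the leaves to the root, compute
\begin{equation}\label{eq:dp}
A[b,\sigma]=f_b(\sigma)+\sum_{b'\text{ child of }b}\min\bigl\{A[b',\sigma'] : \sigma'\text{ agrees with $\sigma$ on } S_b\cap S_{b'}\bigr\}.
\end{equation}

\subsection{Analysis of the dynamic program}

Each of the at most $n$ nodes has at most $|D|^{\omega+1}=n^{(k-1)(\omega+1)}$ cells. One pass over the cells of a child $b'$ finds the minimum in~\eqref{eq:dp} for all choices of labels on $S_b\cap S_{b'}$. Filling the table therefore takes time $n^{(k-1)(\omega+1)}\cdot(nk)^{O(1)}$. Together with the computation of $G$ and $T$, this is $n^{O(\omega k)}$.

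\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that the table yields a cheapest stable labeling, and that one can pass between trees and stable labelings without increasing the cost.

\begin{claim}\label{cl:dp}
The minimum cost of a stable labeling is $\min_\sigma A[b_0,\sigma]$.
\end{claim}

Call a family of maps $\sigma_a\colon S_a\to D$, one for each node $a$ of a subtree of $T$, \emph{consistent} if the maps of a parent and its child always agree on their common domain. By induction from the leaves, $A[b,\sigma]$ is the minimum of $\sum_a f_a(\sigma_a)$ over the consistent families on $b$ and its descendants with $\sigma_b=\sigma$. Indeed, once $\sigma_b$ is fixed, the families on the subtrees of different children can be chosen independently. By Definition~\ref{def:tw}(ii), the consistent families on all of $T$ are exactly the restrictions of maps $V\to D$ to the bags. For these, $\sum_a f_a(\sigma_a)$ is the sum in~\eqref{eq:local}, which proves the claim.

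\begin{claim}\label{cl:tolabel}
For every $k$-hop Steiner tree there is a stable labeling of no greater cost.
\end{claim}

For $0\le i<k$, let $p_i$ send each point of $V$ to a nearest tree vertex of depth at most $i$. This is a stable labeling. Consider the term of~\eqref{eq:cost} for some $i\in\{1,\dots,k\}$ and $v\in L_i$. Then $v$ is a tree vertex of depth at most $i$. If its depth is less than $i$, the term is zero. If its depth is $i$, the term is at most the cost of the edge from $v$ to its parent. Each tree edge is charged at most once, and the claim follows.

\begin{claim}\label{cl:totree}
From a stable labeling $P$, a $k$-hop Steiner tree of cost at most $\cost(P)$ can be computed in time polynomial in $n$ and $k$.
\end{claim}

Take $L_0\cup\dots\cup L_k$ as the vertex set; it contains $L_k=\Term$. For each of its vertices $v$, let $\ell(v)$ be the least $i$ with $v\in L_i$. If $v\ne r$, then $i=\ell(v)\ge1$, and Lemma~\ref{lem:stable} applied to $p_{i-1}$ gives an $x\in L_{i-1}$ with $d(v,x)\le d(v,p_{i-1}(v))$. Find such an $x$ by scanning $L_{i-1}$ and make it the parent of $v$. Since $\ell(x)<\ell(v)$, following parents leads from $v$ to $r$ in at most $\ell(v)\le k$ steps, so we obtain a $k$-hop Steiner tree. The edge from $v$ to its parent is paid for by the term of~\eqref{eq:cost} with indices $\ell(v)$ and $v$. Different edges use different terms and all terms are nonnegative, which proves the claim.

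\medskip
By Claim~\ref{cl:dp}, tracing back the minima in~\eqref{eq:dp} gives a cheapest stable labeling. By Claim~\ref{cl:tolabel}, it costs no more than an optimal $k$-hop Steiner tree. The tree that Claim~\ref{cl:totree} builds from it is therefore optimal.
\end{proof}

\section{Conclusions}

In every metric, the $k$-hop Steiner tree problem reduces to a labeling problem with $n^{k-1}$ labels whose costs sit on the vertices of $G$ and whose constraints sit on its edges. Treewidth is needed only to solve that problem, and for $\omega=1$ we recover the $n^{O(k)}$ bound of~\cite{BHMNS} for tree metrics. The number of labels is the sole reason why $k$ appears in the exponent. B\"ohm et al.\ ask whether tree metrics admit a running time of the form $g(k)\cdot n^{O(1)}$, and our argument leaves this question open.

\end{document}
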